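\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathcal{E}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[A short proof of $C^{1,\alpha}$ isometric extension]
{A short proof of the $C^{1,\alpha}$ isometric extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao and Sz\'ekelyhidi
on one-sided $C^{1,\alpha}$ isometric extensions in codimension one, for all
$\alpha<\frac{1}{n(n+1)+1}$. The proof repeats one explicit corrugation, with
no stages, no mollification and no decomposition of the domain into level sets.
A single extension serves for all these exponents.
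\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a hypersurface in a smooth Riemannian manifold
$(\mathcal M,g)$ of dimension $n\geq2$. We ask when a smooth isometric
immersion $f:\Sigma\to\R^{n+1}$ is the restriction of an isometric immersion
of an $n$-dimensional piece of $\mathcal M$. In coordinates, this means solving
$$
\nabla u^T\nabla u=g,\qquad u|_\Sigma=f.
$$
The study of such extensions began with Jacobowitz \cite{Jac74}, who worked
with high regularity and a target of large dimension.

Without the condition on $\Sigma$, solutions of low regularity are abundant.
Nash \cite{Nash54} and Kuiper \cite{Kui55} constructed $C^1$ solutions near any
strictly short immersion. The range $C^{1,\alpha}$,
$\alpha<\frac{1}{n(n+1)+1}$, was announced by Borisov \cite{Bor65} and
established by Conti, De Lellis and Sz\'ekelyhidi \cite{CDS12}. More elaborate
schemes give larger exponents \cite{DIS18,CHI25,Ina26}, at present up to
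$\alpha<\frac1{2n-1}$. We do not pursue these improvements here.

For the extension problem, Hungerb\"uhler and Wasem \cite{HW17} found a
curvature condition under which $f$ has a $C^1$ isometric extension to one side
of $\Sigma$. Cao and Sz\'ekelyhidi \cite{CS19} proved that the same condition
gives $C^{1,\alpha}$ extensions for $\alpha<\frac{1}{n(n+1)+1}$. They group
corrugations into stages, use stages on a Whitney decomposition to build an
``adapted'' short immersion, and then run a second construction on the level
sets of the metric error. This framework also underlies the global results of
\cite{CS22} and the extensions in high codimension of \cite{CI24}. Our purpose
is to show that the theorem of \cite{CS19} follows from one elementary
recursion.

\subsection{Main results and ideas.}
The \emph{defect} of a $C^1$ map $u$, written in a chart, is
$$
D(u)=g-\nabla u^T\nabla u.
$$
The first statement removes a defect while keeping the map fixed wherever the
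defect already vanishes.

\begin{theorem}{\bf [Isometric approximation]}\label{t:approx}
There is $r=r(n)>0$ with the following property. Let $\Omega\subset\R^n$ be a
bounded Lipschitz domain, $g$ a smooth metric on $\overline\Omega$, and
$v\in C^1(\overline\Omega;\R^{n+1})$ an immersion with
$$
D(v)=\rho^2(\Id+G),\qquad 0\leq\rho\in C(\overline\Omega),\qquad |G|\leq r.
$$
Suppose that on $\Omega\cap\{\rho>0\}$ the map $v$ is $C^2$ and
$\rho^2|\nabla^2v|$ is bounded. Then for each $\epsilon>0$ there is an
isometric immersion $u:\overline\Omega\to\R^{n+1}$ such that
$\|u-v\|_0<\epsilon$, $u=v$ on $\{\rho=0\}$, and
$u-v\in C^{1,\alpha}(\overline\Omega)$ for all $\alpha<\frac1{n(n+1)+1}$.
\end{theorem}

This is \cite[Theorem 1.1]{CS19}, without the bounds on $\nabla\rho$ and
$\nabla G$ assumed there. We have made explicit two conditions which are absent
from that statement but enter its proof: $r$ is small, and $\partial\Omega$ has
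some regularity (needed there to mollify and interpolate up to the boundary).

For the main theorem, fix $p\in\Sigma$ and a unit normal of $\Sigma$ in
$\mathcal M$ near $p$. Let $L$ be the corresponding scalar second fundamental
form, and let $\bar L$ be the vector-valued second fundamental form of $f$. The
condition of \cite{HW17} at $p$ asks for a unit vector $\mu\in\R^{n+1}$,
orthogonal to $df(T_p\Sigma)$, such that
\begin{equation}\label{e:HW}
\langle\mu,\bar L(X,X)\rangle>L(X,X)\quad\text{for all }0\neq X\in T_p\Sigma.
\end{equation}
A \emph{one-sided neighbourhood} of $p$ is a half-ball $\{|x|<d,\ x_n>0\}$ in a
chart centred at $p$ in which $\Sigma=\{x_n=0\}$.

\begin{theorem}{\bf [Isometric extension]}\label{t:extend}
Let $f:\Sigma\to\R^{n+1}$ be a smooth isometric immersion which satisfies
\eqref{e:HW} at $p$. Then there are a one-sided neighbourhood $\Omega$ of $p$
and an isometric immersion $u:(\overline\Omega,g)\to\R^{n+1}$ such that $u=f$
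on $\Sigma\cap\overline\Omega$ and $u\in C^{1,\alpha}(\overline\Omega)$ for all
$\alpha<\frac1{n(n+1)+1}$.
\end{theorem}

This is \cite[Theorem 1.3]{CS19}, with the small addition that $u$ does not
depend on $\alpha$. Its proof is complete at the end of Section
\ref{s:extend} and does not use Theorem \ref{t:approx}.

To describe the proof, put $N=\frac12n(n+1)$ and expand the defect in a fixed
basis of $N$ rank-one matrices. We visit the $N$ coefficients in cyclic order.
At step $q$, one corrugation lowers the current coefficient to about $1/q!$
wherever it is larger. Three observations keep the argument short.
\begin{itemize}
\item The amplitude is simply a function of the coefficient being lowered. It
vanishes near $\Sigma$ because that coefficient does, so no cut-off has to be
fitted to the level sets. The resulting bound on its gradient is crude, but it
suffices since the estimates are renewed after every single corrugation.
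\item The corrugation is glued from plane waves with constant coefficients.
Hence no derivative is lost and nothing is mollified. One short computation
bounds the error and its gradient together.
\item The basis can be fitted to the defect of the initial short extension, so
the recursion starts directly from that map. The intermediate construction
\cite[Theorem 1.2]{CS19} is not needed.
\end{itemize}

Several ingredients are borrowed. The decomposition of the defect is Nash's,
in the linear form of \cite{CDS12}. The wave profile is the leading part of
Kuiper's corrugation; compare \cite{LP17,CHI25}. The initial short extension is
that of \cite{HW17,CS19}, and the principle of correcting only where the error
is above the current level comes from \cite{DS17,CS19}. For active scalar
equations, Isett and Vicol \cite{IV15} remove one component of the error per
iteration. For the Euler equations, Isett \cite{Ise24} reaches all subcritical
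exponents with one solution by letting the frequency ratios grow slowly. No
result of these papers is assumed below.

\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|_0$ for the supremum norm and $[\,\cdot\,]_\alpha$ for the
H\"older seminorm. Throughout, $\Omega\subset\R^n$ is a bounded open set in
which any two points $x,y$ are joined by a curve of length at most
$\kappa|x-y|$. Convex sets have this property with $\kappa=1$, and bounded
Lipschitz domains have it for some $\kappa$.

\begin{lemma}\label{l:deco}
Every positive definite symmetric $n\times n$ matrix $P_0$ can be written as
$P_0=\sum_{k=1}^N\nu_k\otimes\nu_k$, where the $\nu_k\otimes\nu_k$ form a basis
of the symmetric matrices.
\end{lemma}

\begin{proof}
The matrices $(e_i+e_j)\otimes(e_i+e_j)$, $i\leq j$, form a basis, and their sum
$H$ is positive definite. Take the vectors $P_0^{1/2}H^{-1/2}(e_i+e_j)$.
\end{proof}

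Given such a basis, define linear functionals $c_k$ by
$$
P=\sum_{k=1}^Nc_k(P)\,\nu_k\otimes\nu_k,
$$
and extend the indices periodically: $\nu_{k+N}=\nu_k$, $c_{k+N}=c_k$.
Constants $C$ depend only on $n$, $\kappa$, the $\nu_k$ and the ellipticity
constant $\gamma$ introduced below.

Fix a smooth $\chi:\R\to[0,1]$ which equals $0$ on $(-\infty,\frac52]$ and $1$
on $[3,\infty)$. For $\delta>0$ set
$T_\delta(s)=\chi(s/\delta)\sqrt{(s-2\delta)_+}$. This function is smooth, and
\begin{equation}\label{e:T}
\begin{gathered}
T_\delta(s)=0\ \text{ for }s\leq2\delta,\qquad |T_\delta'|\leq C\delta^{-1/2},\\
\min(s,2\delta)\leq s-T_\delta(s)^2\leq3\delta.
\end{gathered}
\end{equation}

\section{Main Iteration Propositions}\label{s:iteration}

The first proposition adds $a^2\nu\otimes\nu$ to the induced metric, up to a
small error. The second repeats this until the defect is gone.

\begin{proposition}\label{p:step}{\bf [Step]}
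Let $\nu\in\{\nu_1,\dots,\nu_N\}$, $0<\eta^2\leq\omega\leq\eta$, $\Lambda>0$ and
$\lambda=\Lambda/\omega$. Let $u\in C^1(\overline\Omega;\R^{n+1})$ and
$a\in C(\overline\Omega)\cap C^1(\Omega)$ satisfy
$$
\gamma^{-1}\Id\leq\nabla u^T\nabla u\leq\gamma\,\Id,\qquad
0\leq a\leq\eta,\qquad|\nabla a|\leq\Lambda.
$$
Suppose that on $U=\Omega\cap\{a>0\}$ the map $u$ is $C^2$ and
$|\nabla^2u|\leq\Lambda$. Then there is $w\in C_c^\infty(\R^n;\R^{n+1})$,
vanishing near $\{x\in\overline\Omega:a(x)=0\}$, such that
\begin{equation}\label{e:w}
|\nabla^jw|\leq C\eta\lambda^{j-1}\quad\text{on }\R^n,\quad j=0,1,2,
\end{equation}
and the error $\E=\nabla(u+w)^T\nabla(u+w)-\nabla u^T\nabla u-a^2\nu\otimes\nu$
satisfies
\begin{equation}\label{e:E}
|\E|\leq C\eta\omega,\qquad|\nabla\E|\leq C\eta\Lambda\quad\text{in }\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta$ be the oriented unit normal of $u$, and let
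$\xi=\nabla u(\nabla u^T\nabla u)^{-1}\nu$. Then
\begin{equation}\label{e:frame}
\nabla u^T\zeta=0,\qquad\nabla u^T\xi=\nu.
\end{equation}
Both fields are smooth functions of $\nabla u$, so they are bounded by $C$, and
$|\nabla\zeta|+|\nabla\xi|\leq C\Lambda$ on $U$.

Fix a nonnegative $\varphi\in C_c^\infty((-1,1)^n)$ whose integer translates sum
to $1$. Put $\varphi_i(x)=\varphi(\lambda x-i)$ and
$Q_i=\Omega\cap\lambda^{-1}(i+(-1,1)^n)$, and keep only those $i\in\Z^n$ for
which $Q_i\neq\emptyset$. Choose $y_i\in Q_i$ and freeze the data there:
$$
a_i=(a(y_i)-R\omega)_+,\qquad\zeta_i=\zeta(y_i),\qquad\xi_i=\xi(y_i),
$$
where $R=2\kappa\sqrt n$. Each point of $Q_i$ is joined to $y_i$ by a curve in
$\Omega$ of length at most $R/\lambda$, along which $a$ varies by at most
$R\omega$. If $a_i>0$, then $a\geq a_i$ on this curve, so the curve lies in $U$.
Therefore
\begin{equation}\label{e:freeze}
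|a_i-a|\leq C\omega,\qquad
a_i|\zeta_i-\zeta|+a_i|\xi_i-\xi|\leq C\eta\omega\quad\text{on }Q_i.
\end{equation}
With $\theta=\lambda\,\nu\cdot x$, define
$$
X=\sum_i\varphi_i\,a_i\zeta_i,\qquad Y=\sum_i\varphi_i\,a_i^2\xi_i,\qquad
w=\frac1\lambda\Big(\sqrt2\,X\sin\theta-\frac14\,Y\sin2\theta\Big).
$$
At most $2^n$ of the supports overlap, which gives \eqref{e:w}. Since
$a\geq a_i$ on $\overline{Q_i}$ for every $i$, the map $w$ vanishes near
$\{a=0\}$. In particular $\E$ and $\nabla\E$ vanish on $\Omega\setminus U$.

On $U$, let $O(\beta)$ stand for any field $F$ with
$|F|+\lambda^{-1}|\nabla F|\leq C\beta$. By the product rule,
$O(\beta)O(\beta')=O(\beta\beta')$, and \eqref{e:E} amounts to
$\E=O(\eta\omega)$. We have $a=O(\eta)$, while $\nabla u$, $\zeta$, $\xi$,
$\varphi_i$, $\lambda^{-1}\nabla\varphi_i$ and the trigonometric factors are
$O(1)$. By \eqref{e:freeze} and the bounds on $\nabla a,\nabla\zeta,\nabla\xi$,
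on $Q_i\cap U$ we have
\begin{align*}
a_i\zeta_i-a\zeta&=(a_i-a)\zeta+a_i(\zeta_i-\zeta)=O(\omega)\zeta+O(\eta\omega),\\
a_i^2\xi_i-a^2\xi&=(a_i^2-a^2)\xi+a_i^2(\xi_i-\xi)=O(\eta\omega).
\end{align*}
Sum these identities against $\varphi_i$ and against
$\lambda^{-1}\nabla\varphi_i$. As $\sum\varphi_i=1$ and $\sum\nabla\varphi_i=0$
in $\Omega$, we get
\begin{align*}
X&=a\zeta+O(\omega)\zeta+O(\eta\omega),
&\lambda^{-1}\nabla X&=\zeta\otimes O(\omega)+O(\eta\omega),\\
Y&=a^2\xi+O(\eta\omega),&\lambda^{-1}\nabla Y&=O(\eta\omega).
\end{align*}
Consequently
$$
\nabla w=\Big(\sqrt2\,a\cos\theta\;\zeta-\frac{a^2}2\cos2\theta\;\xi\Big)\otimes\nu
+\zeta\otimes O(\omega)+O(\eta\omega).
$$
By \eqref{e:frame}, the normal terms drop out of $\nabla u^T\nabla w$, and so
$$
\nabla u^T\nabla w+\nabla w^T\nabla u=-a^2\cos2\theta\;\nu\otimes\nu+O(\eta\omega).
$$
Since $\eta^2\leq\omega$, we also have
$\nabla w=\sqrt2\,a\cos\theta\;\zeta\otimes\nu+O(\omega)$, whence
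$$
\nabla w^T\nabla w=2a^2\cos^2\theta\;\nu\otimes\nu+O(\eta\omega).
$$
Adding the last two displays and using $2\cos^2\theta-\cos2\theta=1$ gives
$\E=O(\eta\omega)$.
\end{proof}

We now describe the setting of the iteration. Let $g$ be a smooth metric on
$\overline\Omega$ with $2\gamma^{-1}\Id\leq g\leq\gamma\,\Id$. Let
$v\in C^1(\overline\Omega;\R^{n+1})$ and $0\leq t\in C(\overline\Omega)$ be such
that $v$ is $C^2$ on $\Omega\cap\{t>0\}$ and, for some $M$,
\begin{equation}\label{e:v}
\begin{aligned}
t\leq c_k(D(v))&\leq2t&&\text{on }\overline\Omega,\text{ for all }k,\\
|\nabla^2v|+|\nabla D(v)|&\leq M/t&&\text{on }\Omega\cap\{t>0\}.
\end{aligned}
\end{equation}
In the extension problem $t$ will be the distance to $\Sigma$. Set
$$
\delta_q=\frac1{q!},\qquad\text{so that}\qquad
\delta_{q+1}\leq\tfrac12\delta_q,\quad\delta_{q-N}\leq q^N\delta_q\quad(q>N).
$$
The maps $u_q$ of the iteration, with defects $D_q=D(u_q)$, will satisfy:
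\begin{itemize}
\item[$(1)_q$] $u_q-v$ is the restriction of a map in $C_c^\infty(\R^n)$ which
vanishes near $\{t\leq\delta_q\}$;
\item[$(2)_q$] $\min(t,\delta_q)\leq c_k(D_q)\leq4\delta_k-\delta_q$ on
$\overline\Omega$ for $k=q-N,\dots,q-1$.
\end{itemize}
The range of $k$ in $(2)_q$ covers each coefficient once, labelled by the step
at which it was last lowered.

\begin{proposition}\label{p:iteration}{\bf [Iteration]}
There is an integer $m>N$, depending only on $n,\kappa,\gamma$ and the $\nu_k$,
with the following property. If \eqref{e:v} holds and $u_m$ satisfies $(1)_m$
and $(2)_m$, then for each $\epsilon>0$ there is an isometric immersion
$u:\overline\Omega\to\R^{n+1}$ such that $\|u-u_m\|_0<\epsilon$, $u=v$ on
$\{t=0\}$, and $u-v\in C^{1,\alpha}(\overline\Omega)$ for all
$\alpha<\frac1{2N+1}$.
\end{proposition}

\begin{proof}
Put $\Lambda_q=B^q(q!)^N$, where the large constant $B$ is chosen after $m$. We
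construct $u_q$, $q\geq m$, satisfying $(1)_q$, $(2)_q$ and
\begin{itemize}
\item[$(3)_q$] $|\nabla^2u_q|+\delta_q^{-1/2}|\nabla D_q|\leq\Lambda_q$ on
$\Omega\cap\{t>\delta_q\}$.
\end{itemize}
By \eqref{e:v} and $(1)_m$, condition $(3)_m$ holds once $B$ is large.

\emph{Construction of $u_{q+1}$.} Given $u_q$, define
$$
a=T_{\delta_q}\big(c_q(D_q)\big).
$$
Where $t\leq\delta_q$ we have $c_q(D_q)=c_q(D(v))\leq2\delta_q$, so $a=0$ there.
Hence $a$ is $C^1$, and $|\nabla a|\leq C_1\Lambda_q$ by \eqref{e:T} and $(3)_q$,
for a constant $C_1\geq1$. By $(2)_q$, all coefficients of $D_q$ lie in
$[0,4\delta_{q-N}]$. This gives $a^2\leq4\delta_{q-N}$ and, if $m$ is large,
$\gamma^{-1}\Id\leq\nabla u_q^T\nabla u_q\leq\gamma\,\Id$.

Let $C_0\geq1$ be such that \eqref{e:E} implies $|c_k(\E)|\leq C_0\eta\omega$
for all $k$. We apply Proposition \ref{p:step} to $u_q$ and $a$ with
$$
\nu=\nu_q,\qquad\eta=2\delta_{q-N}^{1/2},\qquad
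\omega=\frac{\delta_q}{2C_0\eta},\qquad\Lambda=C_1\Lambda_q.
$$
Clearly $\omega\leq\eta$. Moreover
$\eta^2/\omega\leq16C_0q^N\delta_{q-N}^{1/2}\leq1$ for all $q\geq m$ if $m$ is
large; this fixes $m$. Call the resulting map $w_q$ and set $u_{q+1}=u_q+w_q$.
Then
\begin{equation}\label{e:update}
D_{q+1}=D_q-a^2\nu_q\otimes\nu_q-\E,\qquad|c_k(\E)|\leq\tfrac12\delta_q,
\end{equation}
and \eqref{e:w}, \eqref{e:E} and $\eta^2\leq4q^N\delta_q$ give
\begin{equation}\label{e:wq}
\begin{aligned}
\|w_q\|_0&\leq C\Lambda_q^{-1},&
\|\nabla w_q\|_0&\leq Cq^{N/2}\delta_q^{1/2},\\
\|\nabla^2w_q\|_0&\leq Cq^N\Lambda_q,&\quad
\|\nabla(D_{q+1}-D_q)\|_0&\leq Cq^{N/2}\delta_q^{1/2}\Lambda_q.
\end{aligned}
\end{equation}

\emph{Verification of $(1)_{q+1}$.} Since $a=0$ on $\{t\leq\delta_q\}$, we have
$u_{q+1}=u_q=v$ near this set, which contains $\{t\leq\delta_{q+1}\}$.

\emph{Verification of $(2)_{q+1}$.} Where $t\leq\delta_q$, we have
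$D_{q+1}=D(v)$, so every coefficient is at least $t$. Where $t>\delta_q$, every
coefficient of $D_q$ is at least $\delta_q$. By \eqref{e:T} this is still true
after subtracting $a^2\nu_q\otimes\nu_q$, so every coefficient of $D_{q+1}$ is
at least $\frac12\delta_q\geq\delta_{q+1}$. For the upper bounds,
\eqref{e:update}, \eqref{e:T} and $(2)_q$ give
\begin{align*}
c_q(D_{q+1})&\leq3\delta_q+\tfrac12\delta_q\leq4\delta_q-\delta_{q+1},\\
c_k(D_{q+1})&\leq4\delta_k-\delta_q+\tfrac12\delta_q\leq4\delta_k-\delta_{q+1}
\qquad(q-N<k<q).
\end{align*}

\emph{Verification of $(3)_{q+1}$.} Where $t>\delta_q$, by $(3)_q$ and
\eqref{e:wq} the quantity to be estimated is at most
$$
C\big(q^N+(q+1)^{1/2}q^{N/2}\big)\Lambda_q\leq C(q+1)^N\Lambda_q.
$$
This is at most $\Lambda_{q+1}$ if $B\geq C$. Near points with
$\delta_{q+1}<t\leq\delta_q$ we have $u_{q+1}=v$, and \eqref{e:v} gives the
bound $M\delta_{q+1}^{-3/2}$. As $N\geq3$, this is at most $\Lambda_{q+1}$ if
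$B\geq\max(M,1)$.

\emph{Convergence.} By \eqref{e:wq} and interpolation on $\R^n$,
$$
[\nabla w_q]_\alpha\leq C\|\nabla w_q\|_0^{1-\alpha}\|\nabla^2w_q\|_0^\alpha
\leq Cq^NB^q\,(q!)^{N\alpha-\frac{1-\alpha}2}.
$$
The exponent of $q!$ is negative exactly when $\alpha<\frac1{2N+1}$. Thus
$\sum_{q\geq m}w_q$ converges in $C^{1,\alpha}(\R^n)$ for every such $\alpha$.
Let $u=u_m+\sum_{q\geq m}w_q$. By $(2)_q$ we have $D(u)=0$, so $u$ is an
isometric immersion. By $(1)_q$ we have $u=v$ on $\{t=0\}$. Finally,
$\|u-u_m\|_0\leq C\sum_{q\geq m}\Lambda_q^{-1}\leq C/B<\epsilon$ for large $B$.
\end{proof}

\section{Proof of Theorem \ref{t:extend}}\label{s:extend}

\emph{Step 1. A short extension.} Take Fermi coordinates $x=(x',x_n)$ centred
at $p$, with $\partial_n$ the chosen normal along $\Sigma=\{x_n=0\}$. With
indices $i,j<n$, we then have $g_{nn}=1$, $g_{in}=0$ and
$L_{ij}=-\frac12\partial_ng_{ij}(x',0)$. Extend $\mu$ to a smooth unit normal
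field $\mu(x')$ along $f$. Following \cite{HW17,CS19}, set
$$
v(x)=f(x')+(x_n-x_n^2)\,\mu(x').
$$
We have $\mu\cdot\partial_if=\mu\cdot\partial_i\mu=0$ and
$\partial_i\mu\cdot\partial_jf=-\langle\mu,\bar L_{ij}\rangle$. Since $f$ is
isometric, it follows that
\begin{gather*}
D(v)_{nn}=4x_n-4x_n^2,\qquad D(v)_{in}=0,\\
D(v)_{ij}=2x_n\big(\langle\mu,\bar L_{ij}\rangle-L_{ij}\big)+O(x_n^2),
\end{gather*}
where $O$ now has its usual meaning. Hence $D(v)=x_nP(x)$ with $P$ smooth, and
$P(0)$ is positive definite by \eqref{e:HW}.

\emph{Step 2. Starting the iteration.} Apply Lemma \ref{l:deco} to
$\frac23P(0)$, so that $c_k(P(0))=\frac32$ for all $k$. Choose $\gamma$ and a
ball about $0$ on which $1\leq c_k(P)\leq2$ and
$2\gamma^{-1}\Id\leq g\leq\gamma\,\Id$. Let $m$ be given by Proposition
\ref{p:iteration} with $\kappa=1$. Let
$$
\Omega=\{|x|<d,\ x_n>0\},
$$
where $d\leq\delta_m$ is smaller than the radius of that ball. Then $\Omega$ is
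convex and, $v$ being smooth, \eqref{e:v} holds with $t=x_n$. The map $u_m=v$
satisfies $(1)_m$ trivially, and it satisfies $(2)_m$ because
$t\leq c_k(D(v))\leq2\delta_m$. Proposition \ref{p:iteration} yields an
isometric immersion $u$ with $u=v=f$ on $\{x_n=0\}$, which is $C^{1,\alpha}$ for
all $\alpha<\frac1{2N+1}=\frac1{n(n+1)+1}$.\qed

\section{Proof of Theorem \ref{t:approx}}\label{s:approx}

Here the defect need not be small, so finitely many preliminary steps are
needed to reach $(2)_m$.

Apply Lemma \ref{l:deco} to $\Id$, and choose $r$ such that $|G|\leq r$ implies
$|c_k(G)|\leq\frac13$ for all $k$. Then the first line of \eqref{e:v} holds with
$t=\frac23\rho^2$. The second follows from the bound on $\nabla^2v$ by
differentiating $g-\nabla v^T\nabla v$. Choose $\gamma$ with
$$
2\gamma^{-1}\Id\leq\nabla v^T\nabla v\leq g\leq\tfrac12\gamma\,\Id.
$$
Let $m$ be given by Proposition \ref{p:iteration}, and set
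$$
\delta=\delta_{m-1},\qquad b_k=T_\delta\big(c_k(D(v))\big),\qquad
b=1+\max_k\|b_k\|_0.
$$
The functions $b_k$ vanish on $\{t\leq\delta\}$ and have bounded gradients, and
$\nabla^2v$ is bounded on $\{t>\delta\}$.

Let $J$ be a large integer. Starting from $v$, apply Proposition \ref{p:step}
$J$ times for each $k=1,\dots,N$, with
$$
\nu=\nu_k,\qquad a=J^{-1/2}b_k,\qquad\eta=J^{-1/2}b,\qquad\omega=\eta^2.
$$
Each time, take $\Lambda$ so large that the derivative hypotheses hold and
$\|w\|_0\leq\epsilon/(2NJ)$. The errors add up to at most
$CNJ\eta^3=CNb^3J^{-1/2}$. Since $b_k^2\leq c_k(D(v))$, every intermediate
induced metric is within this distance of a matrix lying between
$\nabla v^T\nabla v$ and $g$. So for large $J$ the ellipticity hypothesis holds
at every application, and the total error has coefficients at most $\delta/2$
in absolute value.

Call the final map $u_m$. It satisfies $\|u_m-v\|_0\leq\epsilon/2$ and equals
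$v$ near $\{t\leq\delta\}$, so $(1)_m$ holds. By \eqref{e:v} and \eqref{e:T},
the coefficients of $D(u_m)$ lie in $[t,2\delta]$ where $t\leq\delta$, and in
$[\frac12\delta,\frac72\delta]$ elsewhere. As $\delta_m\leq\frac12\delta$, this
gives $(2)_m$. Proposition \ref{p:iteration}, applied with $\epsilon/2$,
completes the proof.\qed

\end{document}
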